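\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Fractional windings in the ground states of high-spin condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fractional phase windings occur in the mean-field ground states of a spin-$F$ Bose-Einstein condensate with $s$-wave interactions, for all $F$ above an absolute constant. Symmetry restricts the denominator of a winding to $1,2,\dots,2F-1$ and excludes $2F-2$ when $F$ is even. We prove that energy imposes no further restriction. Each remaining denominator occurs on an open set of positive scattering lengths, for which the ground state is unique up to phase and spin rotations. On a long ring, every corresponding fraction is carried by a uniform current that is nonlinearly stable. Hence every rational number is a ground-state winding at some spin, and for large denominators we obtain the least such spin.
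\end{abstract}
\maketitle

\section{Introduction}

The mean-field energy of a spinor Bose-Einstein condensate (BEC) in zero field is invariant under $G=U(1)\times SO(3)$ \cite{Ho,Review}. A spin rotation can therefore compensate a change of the global phase, and the phase may advance by a fraction of $2\pi$ along a closed path. Familiar examples are the $1/2$ vortex of the spin-1 polar phase \cite{Zhou} and the $1/3$ vortex of the spin-2 cyclic phase \cite{MZS,SZ}. The spin-3 phase diagram contains further fractions, among them $1/5$ \cite{DH,BTD,KU}.

Liu and Yang \cite{LY} studied plane waves on a ring for $F=1,2,3$ and proposed that at any spin the windings have the form $nk/(m+n)$ with $nk<m+n<2F$. This rule concerns symmetry. A condensate hosts a given vortex only if its ground state has the required symmetry, and Ref.~\cite{LY} does not test energy or stability. The distinction matters at large $F$, where only $F+1$ scattering lengths are available to select a point in a space of real dimension $4F$. Work on higher spin has classified inert states \cite{Yip,MS}, described families with prescribed symmetry \cite{SM}, and characterized the ground states under ferromagnetic coupling conditions \cite{WZ}. We know of no earlier determination of the ground-state windings beyond small spin.

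Here we obtain the complete list for all sufficiently large $F$. Section II fixes the windings allowed by symmetry and states the theorem. Section III constructs, for each allowed denominator, an interaction whose global minimum realizes it. Section IV proves that the associated uniform currents on a ring are stable.

\section{Spin-$F$ condensate}

Let $F\ge2$ be an integer and set $\hbar=M=1$. On a ring of perimeter $L$ the energy is
\begin{equation}
\mathcal E[\Psi]=\frac12\int_0^L dx\,\big[\nm{\partial_x\Psi}^2+E_g(\Psi)\big],\qquad
E_g(\Psi)=\sum_{S=0,2,\dots,2F}g_S\,\nm{P_S(\Psi\otimes\Psi)}^2 .
\end{equation}
Here $P_S$ projects on total spin $S$, and $g_S$ is proportional to the scattering length in that channel. The stationary Gross-Pitaevskii equations (GPEs) are
\begin{equation}
\mu\Psi_m=-\tfrac12\partial_x^2\Psi_m+\tfrac12\,\partial E_g/\partial\Psi_m^* .\label{GP}
\end{equation}
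With $\theta=2\pi x/L$ and spin matrices $\mathbf f$, a uniform state with windings $(p,q)$ is
\begin{equation}
\Psi(\theta)=e^{ip\theta}e^{-iq\theta f_z}\xi ,\label{uniform}
\end{equation}
where $\xi$ is a constant spinor and $p-qm$ is an integer whenever $\xi_m\ne0$.

A \emph{ground state} is a unit spinor $\zeta$ that minimizes $E_g$. We call it nondegenerate if the Hessian on the unit sphere is positive transversally to the orbit $G\zeta$. Suppose that the isotropy group $H\subset G$ of $\zeta$ is finite. Its image in $U(1)$ is cyclic of some order $D$, which we call the \emph{denominator} of $\zeta$. The map $e^{i\lambda}R\zeta\mapsto e^{iD\lambda}$ is well defined on $G\zeta$. Thus the phase winding $p$ of a loop in $G\zeta$ is a homotopy invariant in $D^{-1}\mathbb Z$. All these values occur because $G$ is connected, and they label topologically stable vortices in two dimensions.

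A spinor with infinite isotropy is a rotated hyperfine state $\ket m$. It has no invariant phase winding if $m\neq0$, and it has $D\le2$ if $m=0$. The following elementary statement makes the rule of Ref.~\cite{LY} precise.

\medskip\noindent\textbf{Proposition 1.} \emph{The denominators of spin-$F$ spinors with finite isotropy form the set}
\begin{equation}
\cD_F=\begin{cases}\{1,\dots,2F-1\}\setminus\{2F-2\},&F\ge4\text{ even},\\ \{1,\dots,2F-1\},&\text{otherwise}.\end{cases}
\end{equation}

\noindent\emph{Proof.} Choose the $z$ axis so that $e^{2\pi i/D}e^{-2\pi iqf_z}\in H$. At least two components $a>b$ of $\zeta$ are nonzero, and $1/D\equiv qa\equiv qb\pmod 1$. Hence $D$ divides $d/\gcd(a,d)$, where $d=a-b\le2F$. If $d=2F$, then $a=F$ and $D\le2$. So $D\le2F-1$ in all cases. For $F\ge4$, the value $D=2F-2$ requires $d=D$ and $\gcd(a,d)=1$ with $a\in\{F-2,F-1,F\}$. This fails when $F$ is even.

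Conversely, take a superposition of $\ket a$ and $\ket b$ with $d\ge2$ and nonzero magnetization. Only rotations about $z$ can occur in $H$, so its denominator is $d/\gcd(a,d)$. The pairs $(2,0)$ and $(1,-1)$ give $D=1$ and $D=2$. For $D\ge3$ take $b=a-D$ and
\begin{equation}
a=F_*(D):=\begin{cases}(D+1)/2,&D\text{ odd},\\ D/2+1,&D\equiv0\pmod4,\\ D/2+2,&D\equiv2\pmod 4.\end{cases}\label{Fstar}
\end{equation}
Then $\gcd(a,D)=1$, and $a\le F$ exactly when $D\in\cD_F$. $\square$

\medskip
Our main result is that all these denominators are realized by ground states.

\medskip\noindent\textbf{Theorem.} \emph{There is an absolute constant $F_0$ such that, for every $F\ge F_0$ and every $D\in\cD_F$, the following holds on a nonempty open set of positive couplings $(g_S)$.}

\emph{(i) The ground states form a single nondegenerate $G$-orbit, with finite cyclic isotropy and denominator $D$.}

\emph{(ii) For each $\mu>0$ and all sufficiently large $L$, every class $p\in D^{-1}\mathbb Z/\mathbb Z$ is carried by a solution of the form (\ref{uniform}) close to the ground-state manifold. This solution is a strict local minimum of $\mathcal E-\mu\int\nm\Psi^2dx$ modulo $G$, and it is orbitally stable in $H^1$.}

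\section{Large-spin condensate}

\subsection{Choice of the hyperfine states}

We shall let a small population of one hyperfine state $\ket b$ condense on top of another state $\ket a$.

\medskip\noindent\textbf{Proposition 2.} \emph{There is an absolute constant $0<\varepsilon<1/4$ with the following property for all large $F$. Let $a,b$ be integers with}
\begin{equation}
(1-\varepsilon)F\le a\le F,\qquad -a<b\le F/2,\qquad d=a-b .\label{range}
\end{equation}
\emph{On a nonempty open set of positive couplings, the ground states form one nondegenerate orbit $G\zeta$. The spinor $\zeta$ has components only at $m\equiv a\pmod d$, with $\zeta_a\zeta_b\ne0$. Its isotropy group is generated by $e^{2\pi ia/d}e^{-2\pi if_z/d}$. The open set can be chosen so that $\zeta$ is as close to $\ket a$ as we wish.}

\medskip
To deduce part (i) of the Theorem, we need a pair satisfying (\ref{range}) with $d/\gcd(a,d)=D$. There are three cases, separated by a constant $D_0=D_0(\varepsilon)$.

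If $D\ge(2-2\varepsilon)F$, take $a=F_*(D)$ and $b=a-D$.

If $D_0\le D<(2-2\varepsilon)F$, put $r=\max(1,\lfloor F/D\rfloor)$ and $d=rD$, so that $F/2<d<(2-2\varepsilon)F$. The interval $[(1-\varepsilon)F/r,F/r]$ has length at least $\varepsilon D/2$. By inclusion-exclusion it contains at least $\varepsilon\varphi(D)/2-2^{\omega(D)}$ integers coprime to $D$, where $\varphi$ is Euler's function and $\omega$ counts distinct prime factors. This number is positive when $D_0$ is large. Take such an integer $t$, and put $a=rt$ and $b=a-d$.

If $D<D_0$, take $b=\lfloor F/(D+1)\rfloor$ and $a=(D+1)b$.

\medskip
The rest of this section proves Proposition 2. We first construct an interaction for which $\ket a$ is the global minimum and $\ket b$ is its only soft mode apart from rotations. We then perturb it.

We fix $\varepsilon$ small and afterwards take $F$ large. The positive constants $c,C$ may change from line to line, and all estimates are uniform in $a,b$. The constants $c_1,c_2$ and those in $O(\varepsilon)$ do not depend on $\varepsilon$.

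\subsection{The interaction}

Put
\begin{equation}
J^2=F(F+1),\qquad X=\mathbf f_1\cdot\mathbf f_2/J^2,\qquad z_m=m/J=\cos\vartheta_m,\qquad \alpha=z_a,\qquad\beta=z_b .
\end{equation}
The spectrum of $X$ lies in $[-1,1]$. A real polynomial $v$ defines couplings $g_S$ through the values of $v(X)$ in the even channels. We write
\begin{equation}
E_v(\psi,\phi)=\langle\psi\otimes\phi|v(X)|\psi\otimes\phi\rangle,\qquad E_v(\psi)=E_v(\psi,\psi),\qquad \cP_v(m)=E_v(\ket a,\ket m).
\end{equation}
We parametrize the argument of $v$ as $\cos\gamma$ with $0\le\gamma\le\pi$. For an interval $A$ of angles, $\cH_A$ denotes the span of the $\ket m$ with $\vartheta_m\in A$. Let $K=\lfloor\sqrt F\rfloor+4$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\deg v\le K$. Then $v(X)$ conserves $m_1+m_2$ and changes each $m_i$ by at most $K$. Suppose that $\gamma_1\le|\vartheta-\vartheta'|$ and $\vartheta+\vartheta'\le\gamma_2$ for all $\vartheta\in A$, $\vartheta'\in B$. Then every unit vector $\Phi\in\cH_A\otimes\cH_B$ satisfies}
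\begin{equation}
\langle\Phi|v(X)|\Phi\rangle\ge\min v,\qquad \nm{v(X)\Phi}\le\max|v| ,
\end{equation}
\emph{where the extrema are taken over $\gamma_1-o(1)\le\gamma\le\gamma_2+o(1)$.}

\medskip\noindent\emph{Proof.} The row $(m,m')$ of $X$ has diagonal entry $\cos\vartheta_m\cos\vartheta_{m'}$. Its only other entries are in the columns $(m\pm1,m'\mp1)$, and each equals $\frac12\sin\vartheta_m\sin\vartheta_{m'}+O(F^{-1/2})$. This gives the first claim. Let $\Pi$ project on the product space obtained by enlarging both factors by $K$ levels on each side. This changes the angles by $o(1)$, and $v(X)\Phi=v(\Pi X\Pi)\Phi$. By Gershgorin's theorem, the spectrum of the compression $\Pi X\Pi$ lies within $o(1)$ of the union of the intervals $[\cos(\vartheta+\vartheta'),\cos(\vartheta-\vartheta')]$. $\square$

\medskip
The first ingredient of the interaction selects $\ket a$. With $s=\alpha^2-\frac13$, define
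\begin{equation}
u(X)=X^2+\frac{X}{2J^2}-\frac13-3sX-\frac32s^2+3s\alpha^2=(1-X)^2+O(\varepsilon).
\end{equation}

\noindent\textbf{Lemma 2.} \emph{We have $E_u(\ket a)=0$. If $\zeta$ is a unit spinor whose magnetization vanishes or points along $+z$, then}
\begin{equation}
E_u(\zeta)\ge\kappa\,(1-|\zeta_a|^2),\qquad\kappa=1/(4J^2).\label{stiff}
\end{equation}

\noindent\emph{Proof.} We use the nematic tensor, as in Refs.~\cite{DH,KU}. Let $Q_{ij}=\langle f_if_j+f_jf_i\rangle/(2J^2)-\delta_{ij}/3$. Splitting $f_if_j$ into symmetric and antisymmetric parts gives
\begin{equation}
\Big\langle X^2+\frac X{2J^2}-\frac13\Big\rangle=\sum_{ij}Q_{ij}^2\ge\frac32Q_{zz}^2 .
\end{equation}
The inequality holds because $Q$ is traceless, and it is an equality for $\ket a$. Let $t\ge0$ and $W\le1$ be the mean and variance of $z=f_z/J$, and put $\Delta=W+t^2-\alpha^2$. Then $\langle X\rangle=t^2$ and $Q_{zz}=s+\Delta$, so
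\begin{equation}
E_u(\zeta)\ge\tfrac32\Delta^2+3sW\ge\tfrac32\Delta^2+W ,
\end{equation}
where we used $\alpha^2\ge2/3$. Also $(t-\alpha)^2\le(\Delta-W)^2/\alpha^2\le3\Delta^2+3W$. Hence $\langle(z-\alpha)^2\rangle\le4E_u(\zeta)$. Finally, $(z_m-\alpha)^2\ge J^{-2}$ for $m\neq a$. $\square$

\medskip
The second ingredient switches $u$ off at large relative angles. Fix $\eta=1/25$. We have $\vartheta_a\le\eta$ for small $\varepsilon$, and $\vartheta_b\ge\pi/3>26\eta$. With $n=\lfloor\sqrt F\rfloor$, put
\begin{equation}
\chi(X)=\sum_{j\ge n(1+\cos14\eta)/2}\binom nj\Big(\frac{1+X}2\Big)^j\Big(\frac{1-X}2\Big)^{n-j},\qquad
\Lambda=e^{F^{1/4}},\qquad Y=\Lambda u\chi .
\end{equation}
The symbol $\tau$ denotes any quantity of size $O(e^{-c\sqrt F})$, of either sign. It absorbs fixed powers of $F$ and of $\Lambda$. We have $0\le\chi\le1$ on $[-1,1]$. Hoeffding's inequality \cite{Hoeffding} gives $\chi=1+\tau$ for $\gamma\le13\eta$ and $\chi=\tau$ for $\gamma\ge15\eta$. For small $\varepsilon$, therefore, $|Y|\le C\Lambda$ and
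\begin{equation}
\begin{aligned}
&Y\ge-O(\varepsilon)\Lambda\quad(\text{all }\gamma),\qquad Y\ge0\quad(\gamma\ge\eta/2),\qquad Y\ge c_1\Lambda\quad(\eta/2\le\gamma\le13\eta),\\
&Y=\Lambda u+\tau\quad(\gamma\le13\eta),\qquad Y=\tau\quad(\gamma\ge15\eta).
\end{aligned}\label{Y}
\end{equation}
By Lemmas 1 and 2, $\cP_Y(a)=\tau$ and $\cP_Y(b)=\tau$.

The third ingredient selects $\ket b$. For $j\le4$, expand $\langle a,m|X^j|a,m\rangle$ as a sum over closed paths of matrix elements. Each off-diagonal step is paired with its reverse. Such a pair contributes a quadratic polynomial in $z_m$ times a factor $1-\alpha^2+O(1/F)=O(\varepsilon)$. Thus $\cP_{X^j}$ is a polynomial in $z_m$ of degree at most $j$, whose coefficients differ from those of $z_m^j$ by $O(\varepsilon)$. It follows that some quartic $w_0$ with bounded coefficients satisfies $\cP_{w_0}(m)=(z_m-\alpha)^2(z_m-\beta)^2$. We set
\begin{equation}
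V=Y+w,\qquad w=w_0+\ell_0+\ell_1X ,
\end{equation}
and choose $\ell_0,\ell_1$ so that
\begin{equation}
\cP_V(a)=\cP_V(b)=0 .\label{crit}
\end{equation}
Since $\cP_X(m)=\alpha z_m$ and $\alpha(\alpha-\beta)\ge1/4$, both $\ell_0$ and $\ell_1$ are of size $\tau$. Consequently $|w|\le C$ on $[-1,1]$ and
\begin{equation}
\cP_w(a)=\tau,\qquad\cP_w(b)=\tau,\qquad\cP_w(m)\ge cF^{-2}\quad(m\ne a,b).\label{well}
\end{equation}
From now on $E=E_V$. Note that $\deg V\le K$ and $\nm{V(X)}\le C\Lambda$.

\medskip\noindent\textbf{Lemma 3.} $E(\ket b)\ge\Lambda\kappa/2$.

\medskip\noindent\emph{Proof.} Suppose first that $\vartheta_b>\pi-6\eta$. Rotate $\ket b$ to $\ket{-b}\in\cH_{[0,6\eta)}$. Since $-b\ne a$, Lemmas 1 and 2 give $E(\ket b)\ge\Lambda\kappa-C$.

Now let $\pi/3\le\vartheta_b\le\pi-6\eta$. Near $\ket{b,b}$ the tridiagonal matrix $X$ has constant entries up to $o(1)$. Hence every fixed moment of $X$ in this state differs by $o(1)$ from that of $\cos^2\vartheta_b+\sin^2\vartheta_b\cos t$, with $t$ uniform on the circle. By polynomial approximation the same holds for the mean of any fixed continuous function. Choose a continuous $v_0$ with $0\le v_0\le c_1$ that is positive exactly for $\eta<\gamma<13\eta$. The limiting distribution covers $0\le\gamma\le12\eta$, so by compactness the mean of $v_0$ has a positive absolute lower bound. Since $Y/\Lambda\ge v_0-O(\varepsilon)$, we obtain $E(\ket b)\ge c\Lambda$. $\square$

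\subsection{Location of the global minimum}

Call a quantity \emph{small} if it is $O(\Lambda^{-c})$ for some fixed $c>0$. A small quantity remains small when multiplied by a fixed power of $F$.

\medskip\noindent\textbf{Lemma 4.} \emph{The minimum $e$ of $E$ on the unit sphere is small, and every minimizer lies at a small distance from $G\ket a$.}

\medskip\noindent\emph{Proof.} Let $\zeta$ be a minimizer. By (\ref{crit}), $e\le0$. The stationarity condition is $h\zeta=e\zeta$, where $h$ is the Hermitian matrix with $\langle\phi|h|\phi\rangle=E(\phi,\zeta)$. It has bandwidth $K$ and norm at most $C\Lambda$.

\emph{Step 1: a repulsive zone.} By Schur's lemma, the rotational average of the projector on $\cH_{[0,\eta]}$ is a multiple of the identity. We may therefore rotate $\zeta$ so that its weight in this space is at least $c_2>0$. The zone $\eta<\vartheta<2\eta$ contains $c\sqrt F$ disjoint blocks of $2K$ levels, and one of them has weight $O(F^{-1/2})$. Split $\zeta=\zeta_1+\zeta_2$ at the middle of that block, with $\zeta_1\in\cH_{[0,2\eta]}$. For a unit vector $\phi\in\cH_{[4\eta,9\eta]}$, Lemma 1 and (\ref{Y}) give
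\begin{equation}
\langle\phi|h|\phi\rangle=E(\phi,\zeta_1)+E(\phi,\zeta_2)+O(\Lambda F^{-1/2})\ge\Lambda\big[c_1c_2-O(\varepsilon)-o(1)\big]\ge c\Lambda .
\end{equation}

\emph{Step 2: decay in this zone.} We use a standard decay argument for banded operators (compare Ref.~\cite{CT}). Let $\Pi_0$ project on $\cH_{[4\eta,9\eta]}$, and obtain $\Pi_j$ from $\Pi_{j-1}$ by removing $K$ levels at each end. Put $t_j=\nm{\Pi_j\zeta}^2$. Then
\begin{equation}
c\Lambda t_j\le\langle\Pi_j\zeta|h-e|\Pi_j\zeta\rangle=-\langle\Pi_j\zeta|h|(\Pi_{j-1}-\Pi_j)\zeta\rangle\le C\Lambda\sqrt{t_j(t_{j-1}-t_j)} .
\end{equation}
Hence $t_j\le(1-c)t_{j-1}$. After $c\sqrt F$ steps we find that $\zeta$ has weight $\tau$ in $\cH_{[6\eta,7\eta]}$.

Let $\psi$ and $\phi$ be the parts of $\zeta$ with $\vartheta<6\eta$ and $\vartheta>7\eta$. They are more than $K$ levels apart, and $\nm\psi^2\ge c_2$. Testing $h\zeta=e\zeta$ against each of them gives
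\begin{align}
e\nm\psi^2&=E(\psi)+E(\psi,\phi)+\tau,\label{EL1}\\
e\nm\phi^2&=E(\phi)+E(\psi,\phi)+\tau.\label{EL2}
\end{align}
Moreover, Lemma 1 and (\ref{Y}) give
\begin{equation}
E(\psi)=\Lambda E_u(\psi)+E_w(\psi)+\tau,\qquad E(\psi,\phi)\ge E_w(\psi,\phi).\label{split}
\end{equation}
These relations persist when one element of $G$ is applied to both $\psi$ and $\phi$.

\emph{Step 3: identification of the two parts.} Equations (\ref{EL1}) and (\ref{split}) imply $\Lambda E_u(\psi)\le C$. By Lemma 2 we may apply an element of $G$ so that $\psi-\nm\psi\,\ket a$ is small. Then $E_w(\psi)$ is small by (\ref{well}), and $E_u\geq0$ gives
\begin{equation}
E(\psi)\ge-\text{small},\qquad E(\psi,\phi)\ge\nm\psi^2\sum_m\cP_w(m)|\phi_m|^2-\text{small}.
\end{equation}
Insert these bounds in (\ref{EL1}) and use $e\le0$ and (\ref{well}). It follows that $e$, $E(\psi,\phi)$ and $\sum_{m\ne a,b}|\phi_m|^2$ are all small. The component $\phi_a$ is small because $\phi\perp\psi$. Thus $\phi-\phi_b\ket b$ is small, and (\ref{EL2}) shows that $E(\phi)$ is small. On the other hand, Lemma 3 gives
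\begin{equation}
E(\phi)\ge\tfrac12\Lambda\kappa|\phi_b|^4-\Lambda\cdot\text{small}.
\end{equation}
Hence $\phi_b$ is small too. $\square$

\subsection{The energy near $\ket a$}

Let $\cN$ be the real space of spinors $\delta$ with $\delta_a=0$ that are orthogonal to $if_x\ket a$ and $if_y\ket a$ in the real inner product. This is the normal space to $G\ket a$ in the unit sphere. By choosing the nearest point of the orbit, we can write any nearby spinor as a positive multiple of $\ket a+\delta$ with $\delta\in\cN$, up to the action of $G$.

\medskip\noindent\textbf{Lemma 5.} \emph{If $\delta\in\cN$, $\nm\delta\le F^{-5}$ and $y=\delta_b$, then}
\begin{equation}
E(\ket a+\delta)\ge cF^{-2}\nm{\delta-y\ket b}^2+|y|^4 .\label{local}
\end{equation}

\noindent\emph{Proof.} Write $\delta=\nu+\xi$ with $\nu\in\cH_{[0,6\eta)}$ and $\xi\in\cH_{[6\eta,\pi]}$. Put $\psi=\ket a+\nu$ and $\xi=y\ket b+\xi'$. Let $\xi_\partial$ be the part of $\xi$ on the $K$ levels next to the cut.

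The energy equals $\mathrm{Tr}\,V(X)(\rho\otimes\rho)$ with $\rho=(\psi+\xi)(\psi+\xi)^\dagger$. It depends only on entries of $\rho$ within $K$ of the diagonal. We may therefore replace $\psi\xi^\dagger+\xi\psi^\dagger$ by $Z=\nu\xi_\partial^\dagger+\xi_\partial\nu^\dagger$. Since $Z$ has zero diagonal, $\mathrm{Tr}\,V(X)(Z\otimes\ket a\langle a|)=0$. Hence
\begin{equation}
E(\ket a+\delta)=E(\psi)+2E(\psi,\xi)+E(\xi)+O(\Lambda\nm\delta\,\nm\nu\,\nm{\xi_\partial}).\label{dec}
\end{equation}

\emph{The term $E(\psi)$.} We have $\nu\in\cN$, so for $t\to0$ the point of the orbit nearest to $\ket a+t\nu$ is $\ket a$. By Lemma 2, the quadratic part of $E_u(\ket a+\nu)$ is at least $\kappa\nm\nu^2$. The higher terms are $O(\nm\nu^3)$. The operator $V-\Lambda u$ is bounded by $C$ on $\cH_{[0,6\eta)}^{\otimes2}$. Its energy vanishes at $\ket a$ and has no term linear in $\nu$, because $m_1+m_2$ is conserved. Therefore
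\begin{equation}
E(\psi)\ge\Lambda\kappa\nm\nu^2-C\Lambda\nm\nu^3-C\nm\nu^2\ge\tfrac12\Lambda\kappa\nm\nu^2 .
\end{equation}

\emph{The term $E(\psi,\xi)$.} Let $\psi_0=\ket a+\nu_0$ be the part of $\psi$ in $\cH_{[0,2\eta]}$. The remainder $\nu-\nu_0$ lies more than $K$ levels from $a$. Replacing $\psi$ by $\psi_0$ thus costs $O(\Lambda\nm\nu^2\nm\xi^2)$.

Lemma 1 shows that $Y(X)$ has norm $\tau$ on $\cH_{[0,2\eta]}\otimes\ket b$. Since also $\langle a,b|Y(X)|a,\xi'\rangle=0$, we have
\begin{equation}
E_Y(\psi_0,\xi)=|y|^2\cP_Y(b)+E_Y(\psi_0,\xi')+\tau\nm\nu\,\nm\xi^2 .
\end{equation}
By Lemma 1 again, $Y(X)$ is a nonnegative form on $\cH_{[0,2\eta]}\otimes\cH_{[6\eta,\pi]}$, and $\cP_Y(m)\ge c_1\Lambda$ on the levels of $\xi_\partial$. It follows that
\begin{equation}
E_Y(\psi_0,\xi')\ge\tfrac12E_Y(\ket a,\xi')-E_Y(\nu_0,\xi')\ge c\Lambda\nm{\xi_\partial}^2-C\Lambda\nm\nu^2\nm\xi^2 .
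\end{equation}
Finally, $E_w(\psi_0,\xi)=\sum_m\cP_w(m)|\xi_m|^2+O(\nm\nu\,\nm\xi^2)$. The terms in $|y|^2$ cancel by (\ref{crit}), and (\ref{well}) gives
\begin{equation}
E(\psi,\xi)\ge c\Lambda\nm{\xi_\partial}^2+cF^{-2}\nm{\xi'}^2-C\nm\nu\,\nm\xi^2-C\Lambda\nm\nu^2\nm\xi^2 .
\end{equation}

\emph{Collecting the terms.} Insert these bounds in (\ref{dec}). Use $\nm\delta\ll\kappa$ and $C\nm\nu\,\nm\xi^2\le\frac18\Lambda\kappa\nm\nu^2+\nm\xi^4$ to obtain
\begin{equation}
E(\ket a+\delta)\ge\tfrac14\Lambda\kappa\nm\nu^2+cF^{-2}\nm{\xi'}^2+E(\xi)-\nm\xi^4 .
\end{equation}
If $\nm{\xi'}\le F^{-3}\nm\xi$, Lemma 3 gives $E(\xi)\ge\frac14\Lambda\kappa\nm\xi^4\geq2\nm\xi^4$. Otherwise we use $E(\xi)\ge e\nm\xi^4\ge-\nm\xi^4$ from Lemma 4. In that case half of the second term is at least $cF^{-8}\nm\xi^2\ge3\nm\xi^4$. Both cases give (\ref{local}). $\square$

\medskip
Lemmas 4 and 5 show that $e=0$ and that the global minimizers of $E_V$ are exactly the points of $G\ket a$.

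\subsection{The fractional phase}

Now keep $F$ fixed, and let $g$ vary near the couplings $g^0$ of $V$. By compactness, all ground states stay near $G\ket a$. We can thus find them by minimizing
\begin{equation}
R_g(\delta)=\frac{E_g(\ket a+\delta)}{(1+\nm\delta^2)^2},\qquad\delta=y\ket b+\delta'\in\cN,\quad\delta'_b=0,
\end{equation}
near $\delta=0$. We use an equivariant Lyapunov-Schmidt reduction \cite{GSS}. The isotropy group of $\ket a$ is the circle $e^{it(a-f_z)}$. It leaves $R_g$ invariant and acts by $\delta_m\mapsto e^{it(a-m)}\delta_m$.

By (\ref{local}), the Hessian of $R_{g^0}$ in $\delta'$ is positive definite. The implicit function theorem gives a unique nearby minimizer $\delta'(y,g)$, which is analytic and equivariant. A term linear in $y$ or $y^*$ could only occur at $m=a\pm d$. Since $a-d=b$ and $a+d>F$, we have $\delta'=O(|y|^2)$. The reduced energy is an analytic function of $|y|^2$,
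\begin{equation}
r_0(g)+r_1(g)|y|^2+r_2(g)|y|^4+\cdots ,
\end{equation}
and $r_1(g)$ is the coefficient of $|y|^2$ in $R_g(y\ket b)$. In particular, $r_1$ is linear in $g$.

As $d>K$, Eq.~(\ref{crit}) gives $r_1(g^0)=2\cP_V(b)=0$. Equation (\ref{local}) then gives $r_2(g^0)>0$. The interaction $V+tX$ has $r_1=-2t\alpha(\alpha-\beta)$, which is negative for $t>0$. Hence the couplings near $g^0$ with $r_1<0$ form a nonempty open set. On this set the reduced energy has a single nondegenerate circle of minima, with $|y|^2\sim-r_1/(2r_2)$. The ground states therefore form one nondegenerate orbit $G\zeta$, which tends to $G\ket a$ as $g\to g^0$.

The elements with $t\in(2\pi/d)\mathbb Z$ fix $y$, and so they fix $\delta'(y,g)$ by uniqueness. Thus $\zeta$ has components only at $m\equiv a\pmod d$. Conversely, an element of $G$ that fixes $\zeta$ also fixes the unique nearest point of $G\ket a$. It lies in the circle, and $y\ne0$ forces $t\in(2\pi/d)\mathbb Z$.

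Adding a constant to all $g_S$ makes them positive without changing the ground states. This proves Proposition 2, and with it part (i) of the Theorem. When $d>F$, the ground state has exactly the two components $a$ and $b$.

\section{Condensate on a ring}

Fix couplings as in Proposition 2, with $1-|\zeta_a|^2\le1/(8F)$. Up to a constant factor, $\mathcal E-\mu\int\nm\Psi^2dx$ equals
\begin{equation}
\mathcal K[\Psi]=\int_0^{2\pi}d\theta\,\big[\sigma\nm{\Psi'}^2+U(\Psi)\big],\qquad U=\tfrac12E_g-\mu\nm\Psi^2,\qquad\sigma=2\pi^2/L^2 .
\end{equation}
The minima of $U$ form the nondegenerate orbit $\sqrt n\,G\zeta$, where the density is $n=\mu/E_g(\zeta)$. In this section constants may depend on $F$, $g$ and $\mu$.

For $0\le k<d$ put $N=k(a-f_z)/d$. This operator has integer eigenvalues on the span of the levels $m\equiv a\pmod d$. Within this span, $U$ is nondegenerate at $\sqrt n\,\zeta$ modulo phases and rotations about $z$. For small $\sigma$, the function $\sigma\nm{N\xi}^2+U(\xi)$ therefore has a critical point $\xi=\sqrt n\,\zeta+O(\sigma)$ in the span. By symmetry, $\nabla U(\xi)$ lies in the same span. Hence
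\begin{equation}
\Psi(\theta)=e^{iN\theta}\xi,\qquad(p,q)=\Big(\frac{ka}d,\frac kd\Big),
\end{equation}
solves the GPEs (\ref{GP}). As $k$ varies, $p$ runs through all multiples of $1/D$ modulo one.

Let $\mathcal Q$ be the quadratic part of $\mathcal K$ at $\Psi$. Any periodic perturbation can be written uniquely as $A\Psi+\nu$. Here $A(\theta)=i[\lambda(\theta)-\boldsymbol\omega(\theta)\cdot\mathbf f]$ is periodic with $\lambda,\boldsymbol\omega$ real, and $\nu(\theta)$ is normal to the $G$-orbit through $\Psi(\theta)$.

\emph{Tangential part.} The potential $U$ is constant along the path $e^{tA}\Psi$, and
\begin{equation}
e^{-tA}(e^{tA}\Psi)'=\Psi'+tA'\Psi-\tfrac12t^2[A,A']\Psi+O(t^3).
\end{equation}
Since $\Psi$ is stationary and $d\ge3$, this gives
\begin{equation}
\mathcal Q(A\Psi)=\sigma\int d\theta\,\Big[\nm{(\lambda'-\omega_z'f_z)\xi}^2+\tfrac12|\boldsymbol\omega_\perp'|^2\langle\xi|J^2-f_z^2|\xi\rangle+(\boldsymbol\omega\times\boldsymbol\omega')_z\langle\xi|Nf_z|\xi\rangle\Big].
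\end{equation}
The first term is positive definite in $(\lambda',\omega_z')$ because $\xi_a\xi_b\ne0$. The second is at least $\frac12F\nm\xi^2|\boldsymbol\omega_\perp'|^2$. For the third, Wirtinger's inequality gives $|\int(\boldsymbol\omega\times\boldsymbol\omega')_z|\le\int|\boldsymbol\omega_\perp'|^2$. Moreover,
\begin{equation}
|\langle\zeta|Nf_z|\zeta\rangle|\le2F^2(1-|\zeta_a|^2)\le F/4 .
\end{equation}
Thus $\mathcal Q(A\Psi)\ge c\sigma\nm{A'}_{L^2}^2$ for small $\sigma$.

\emph{Normal part.} Nondegeneracy of $U$ and continuity give $\mathcal Q(\nu)\ge\sigma\nm{\nu'}_{L^2}^2+c\nm\nu_{L^2}^2$.

\emph{Mixed part.} Invariance of $U$ implies $U''A\Psi=A\nabla U$, and the GPEs read $\nabla U=2\sigma\Psi''$. Integrating by parts, we find that the bilinear form is
\begin{equation}
\mathcal Q(A\Psi,\nu)=\sigma\,\mathrm{Re}\int d\theta\,\big[\langle A'\Psi|\nu'\rangle-\langle A'\Psi'|\nu\rangle\big]=-2\sigma\,\mathrm{Re}\int d\theta\,\langle A'\Psi'|\nu\rangle .
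\end{equation}
The last step follows by differentiating $\mathrm{Re}\langle B\Psi|\nu\rangle=0$, which holds for every constant generator $B$ of $G$. The mixed part is therefore at most $C\sigma\nm{A'}_{L^2}\nm\nu_{L^2}$ in absolute value.

For small $\sigma$ the three estimates give
\begin{equation}
\mathcal Q(A\Psi+\nu)\ge c\big(\sigma\nm{A'}_{L^2}^2+\sigma\nm{\nu'}_{L^2}^2+\nm\nu_{L^2}^2\big).
\end{equation}
So $\mathcal Q$ is coercive in $H^1$ modulo constant $A$, that is, modulo the tangent space of $G\Psi$. The functional $\mathcal K$ is smooth on $H^1$, and hence $\Psi$ is a strict local minimum modulo $G$. The time-dependent GPEs are well posed in $H^1$ and conserve $\mathcal K$. The usual Lyapunov argument \cite{Grillakis} then shows that a solution starting sufficiently close to $\Psi$ stays close to $G\Psi$ for all time. This proves part (ii).

\section{Conclusion}

For all large $F$, the ground states of a spin-$F$ BEC with two-body contact interactions realize every fractional phase winding that symmetry allows. The denominators are exactly $1,\dots,2F-1$, with $2F-2$ missing for even $F$. Each survives small changes of all the scattering lengths, and each supports stable uniform currents on a long ring.

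It follows that every rational number occurs as a ground-state winding at every sufficiently large spin. For $D\ge2F_0$, the least spin at which a ground state supports the winding $1/D$ is $F_*(D)$ of Eq.~(\ref{Fstar}). Proposition 2 also gives at least $cF^2$ phases with pairwise nonconjugate isotropy groups. Indeed, we may take any $F/2\le d\le F$ and any $a$ in (\ref{range}), and conjugacy preserves $d$ and $\pm a\bmod d$.

These results have three limitations. We have not computed $F_0$, so the proof does not decide the list at the spins of present experiments. The windows of couplings that we construct are narrow. Finally, the ground states are magnetized, so the quantized invariant is the phase winding $p$, while the mass circulation is $2\pi(p-q\langle f_z\rangle)$.

\end{document}
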